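\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{A $d$-Degree Erd\H{o}s Matching Theorem and a Dirac Theorem for Finite Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$. A matching is a collection of subspaces whose sum is direct. Let $1\le d<k$ and $n\ge k(s+1)$, and suppose that each of $s+1$ families of $k$-dimensional subspaces has minimum $d$-degree greater than
\[
\gbinom{n-d}{k-d}-q^{s(k-d)}\gbinom{n-d-s}{k-d}.
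\]
We prove that some matching has one member from each family, for all $k$ and $d$ and all but finitely many triples $(q,\,s,\,n-k(s+1))$. For $d=k-1$ no triple is excluded. The bound is best possible. In particular, we obtain the exact minimum $d$-degree that forces a direct sum decomposition of $V$, as soon as $q$ or $n/k$ exceeds an absolute constant. Unlike its counterpart for hypergraphs, this threshold involves no parity obstruction.

\medskip\noindent
\textbf{Keywords}: Erd\H{o}s matching conjecture, Dirac's theorem, perfect matching, vector space, $d$-degree.\\[4pt]
\textsl{MSC:} 05D05, 05D15
\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem says how many $k$-subsets of an $n$-set are needed to force two disjoint ones, and the Erd\H{o}s matching problem asks the same for $s+1$ pairwise disjoint sets. Bollob\'as, Daykin and Erd\H{o}s~\cite{BDE} and Huang and Zhao~\cite{HZ} studied these questions with the size of the family replaced by its minimum degree. One end of the resulting problem is the degree version of the EKR theorem. The other end is the problem of extending Dirac's theorem to perfect matchings in hypergraphs. For fixed $k$ and large $n$, this was solved for the codegree by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and recently for general $d$-degrees by Han, Lu, Wang and Yuan~\cite{HLWY}.

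We consider the whole range of this problem in vector spaces. Let $V$ have dimension $n$ over $\mathbb F_q$. We write $\gbinom Vk$ for the set of its $k$-subspaces, $\gbinom nk$ for their number, and $[a]=(q^a-1)/(q-1)$. A \emph{point} is a $1$-subspace. The \emph{minimum $d$-degree} $\delta_d(\F)$ of $\F\subseteq\gbinom Vk$ is the least number of members of $\F$ through a $d$-subspace. Following \cite{FSYZ,IK}, a \emph{matching} is a collection of subspaces whose sum is direct. It is \emph{perfect} if this sum is $V$.

The $k$-subspaces that meet a fixed $s$-subspace nontrivially contain no matching of size $s+1$. Their minimum $d$-degree is
\[
D(n,k,d,s)=\gbinom{n-d}{k-d}-q^{s(k-d)}\gbinom{n-d-s}{k-d},
\]
the number of $(k-d)$-subspaces of an $(n-d)$-space that meet a given $s$-subspace. The question is whether every larger minimum degree forces such a matching.

For $s=1$ we have $D(n,k,d,1)=\gbinom{n-d-1}{k-d-1}$. This case was settled by Jia, Xiang and Xiao, who built on work of Frankl and Tokushige~\cite{FT} and of Shan and Zhou~\cite{SZ}.

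\begin{theorem}[\cite{JXX}]\label{thm:JXX}
Let $1\le d<k$ and $n\ge2k$. If every member of $\F_0\subseteq\gbinom Vk$ meets every member of $\F_1\subseteq\gbinom Vk$ nontrivially, then $\delta_d(\F_0)\delta_d(\F_1)\le D(n,k,d,1)^2$.
\end{theorem}

For general $s$, the size version was conjectured by Feng, Shangguan, Yang and Zhang~\cite{FSYZ} and proved by Iarovikova and Kupavskii.

\begin{theorem}[\cite{IK}]\label{thm:IK}
If $n\ge k(s+1)$ and $\F\subseteq\gbinom Vk$ has no matching of size $s+1$, then
\[
|\F|\le\max\left\{\gbinom{k(s+1)-1}{k},\ \gbinom nk-q^{ks}\gbinom{n-s}{k}\right\}.
\]
\end{theorem}

On the degree side, an Ore-type theorem of Cao, Lu, Yan and Zhang has the following consequence. It reaches matchings that span about half of the dimension of $V$.

\begin{theorem}[\cite{CLYZ}]
Let $k,s\ge2$ and $n\ge(2s+1)k-s+3$. If $\F\subseteq\gbinom Vk$ and $\delta_1(\F)>D(n,k,1,s)$, then $\F$ has a matching of size $s+1$.
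\end{theorem}

Its proof converts the degree condition into a bound on $|\F|$ and applies a stability theorem. The stability results of \cite{IK} allow this strategy to be used for smaller $n$. It cannot reach perfect matchings, however. When $n=k(s+1)$, the first term in Theorem~\ref{thm:IK} exceeds the size guaranteed by the degree condition by a factor of order $q^{(k-1)(s-1)}$.

Our main result covers every $d$ and matchings of every size. Like Theorem~\ref{thm:JXX}, it allows the members to come from different families.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $1\le d<k$, $s\ge1$ and $n\ge k(s+1)$, and assume that
\[
\max\{q,\ s,\ n-k(s+1)\}\ge C,\qquad\text{or}\qquad d=k-1,\qquad\text{or}\qquad s=1.
\]
If $\F_0,\dots,\F_s\subseteq\gbinom Vk$ satisfy $\delta_d(\F_i)>D(n,k,d,s)$ for all $i$, then there are $A_i\in\F_i$ such that the sum $A_0+\dots+A_s$ is direct.
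\end{theorem}

Taking $n=k(s+1)$ and equal families gives a Dirac theorem.

\begin{corollary}\label{cor:dirac}
Let $1\le d<k$ and $n=km$ with $m\ge2$. Suppose that $m\ge C$, or $q\ge C$, or $d=k-1$. Then the largest minimum $d$-degree of a family in $\gbinom Vk$ with no perfect matching is exactly $D(n,k,d,m-1)$.
\end{corollary}

\begin{remark}
The construction above shows that the degree bound is sharp for all parameters. For hypergraphs, parity constructions keep the perfect matching threshold at about half of the full degree or more. In Corollary~\ref{cor:dirac} it is less than a fraction $q^{-(k-1)(m-1)}$ of the full degree. For $d=k-1$ it equals $[n/k-1]$.

Theorem~\ref{thm:main} applies to all $q$, $d$ and $s$ once $n\ge(2C+1)k$. We have not computed $C$. The cases with $s\ge2$ and $d\le k-2$ in which $q$, $s$ and $n-k(s+1)$ are all less than $C$ are not settled here.
\end{remark}

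\noindent\textbf{Proof Overview and Paper Organization.}
We choose random $d$-subspaces $S_0,\dots,S_s$ and extend each $S_i$ to a member of $\F_i$. The members through $S_i$ may be concentrated on a few points of $V/S_i$. Such points are selected first, and this is the only step that needs the exact degree bound. Separating them from a well-spread remainder is in the spirit of the spread approximations used in \cite{IK}. The rest of each member is then chosen at random, and we count the hyperplanes that could contain the sum. The division of hyperplanes into typical and exceptional ones comes from the study of random matrices over finite fields \cite{KK,Maples}. Our main estimates, Lemmas~\ref{lem:spectrum} and~\ref{lem:large}, control the exceptional hyperplanes uniformly in $k$ and $q$. Section~\ref{sec:prelim} contains the counting tools, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The only external result used is Theorem~\ref{thm:JXX}, for $s=1$.

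\section{Preliminaries}\label{sec:prelim}

All constants implicit in $O(\cdot)$ are absolute. Let $T$ be a uniformly random $p$-subspace of a finite vector space over $\mathbb F_q$, and let $K$ be a fixed subspace of codimension $j$. Then
\begin{equation}\label{eq:basic}
\Pr(T\le K)\le q^{-pj},\qquad \Pr(T\cap K\ne0)\le\frac{q^{p-j}}{q-1},
\end{equation}
and
\begin{equation}\label{eq:euler}
\Pr(T\cap K=0)\ge\prod_{i\ge1}(1-2^{-i})>0.288\qquad\text{if }j\ge p.
\end{equation}
The second bound in \eqref{eq:basic} is a union bound over the points of $K$. The other two follow by choosing a basis of $T$ one vector at a time.

For $Z\le V$, let $Z^\perp$ be the space of linear functionals that vanish on $Z$. A \emph{fan} is a pair $(R,\A)$, where $R\le V$ is the \emph{centre} and $\A$ is a nonempty family of $k$-subspaces containing $R$. Its \emph{rank} is $p=k-\dim R$. Its \emph{density} $\alpha$ is the proportion of the $k$-subspaces through $R$ that belong to $\A$. For $A$ uniform in $\A$, put
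\[
\beta(\phi)=\Pr(\phi\in A^\perp),\qquad \nu=\max_{x\in V\setminus R}\Pr(x\in A).
\]
Note that $\beta$ vanishes outside $R^\perp$ and that $\nu\le q^{k-n}/\alpha$.

\begin{lemma}\label{lem:fourier}
For every fan and every subspace $Z\ge R$,
\begin{align}
\Pr(A\cap Z\ne R)&\le\frac1{(q-1)|Z^\perp|}\sum_{\phi\in Z^\perp}\bigl(q^p\beta(\phi)-1\bigr),\label{eq:meet}\\
\sum_{\phi\in R^\perp}\bigl(q^p\beta(\phi)-1\bigr)^2&\le q^{n-k+2p}\,\nu.\label{eq:parseval}
\end{align}
\end{lemma}

\begin{proof}
A dimension count gives $|(A\cap Z)/R|=q^p|A^\perp\cap Z^\perp|/|Z^\perp|$. So the right side of \eqref{eq:meet} is the expected number of points of $(A\cap Z)/R$.

Let $A'$ be an independent copy of $A$. We have $\sum_\phi q^p\beta(\phi)=q^{n-k+p}=|R^\perp|$ and
\[
\sum_\phi q^{2p}\beta(\phi)^2=q^{2p}\,\E|(A+A')^\perp|=|R^\perp|\,\E|(A\cap A')/R|.
\]
Hence the left side of \eqref{eq:parseval} equals $|R^\perp|\,\E\bigl(|(A\cap A')/R|-1\bigr)$, which is at most $|R^\perp|q^p\nu$.
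\end{proof}

For larger values of $\beta$ we use higher moments.

\begin{lemma}\label{lem:spectrum}
Let $1\le a\le p$ be real and let $\tau=q^{a-p}$. Then at most $2(4/\alpha)^{1/a}/\tau$ functionals satisfy $\beta(\phi)\ge\tau$.
\end{lemma}

\begin{proof}
Let $X$ be the set of these functionals, and put $\mu=\tau|X|$ and $Y=|X\cap A^\perp|$. Then $\E Y\ge\mu$. We may assume that $\mu\ge2$. Choose the integer $j\ge1$ with $2q^{j-1}\le\mu<2q^j$.

The set $X\cap A^\perp$ contains at least $\prod_{i=0}^{j-1}\max\{Y-q^i,0\}$ linearly independent ordered $j$-tuples. This expression is convex and nondecreasing in $Y$, so its expectation is at least
\[
\mu^j\prod_{i=0}^{j-1}(1-q^i/\mu)\ge\mu^j\prod_{i\ge1}(1-2^{-i})>\mu^j/4.
\]
By \eqref{eq:basic}, a fixed independent $j$-tuple vanishes on $A$ with probability at most $q^{-pj}/\alpha$. Thus $\mu^j/4\le|X|^jq^{-pj}/\alpha$, that is, $q^{aj}\le4/\alpha$. It follows that $\mu<2q^j\le2(4/\alpha)^{1/a}$.
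\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The case $s=1$ follows from Theorem~\ref{thm:JXX}, so let $s\ge2$. Put
\[
m=s+1,\qquad \ell=k-d,\qquad e=n-km,\qquad D=D(n,k,d,s).
\]

\subsection{The codegree case}

Let $d=k-1$, so that $D=[s]$. For each $i$ and each $(k-1)$-subspace $S$, the members of $\F_i$ through $S$ give more than $[s]$ points of $V/S$. Fix $m$ independent points among them, and let $W_i(S)\le V/S$ be their span.

Choose $(S_0,\dots,S_s)$ uniformly among the tuples of $(k-1)$-subspaces whose sum $Z$ is direct, and put $\kappa_i=\dim\bigl(W_i(S_i)\cap(Z/S_i)\bigr)$. Given $S_i$, the subspace $Z/S_i$ is uniformly distributed in $V/S_i$ and has codimension $m+e$. By symmetry we may apply \eqref{eq:euler} and \eqref{eq:basic} with the fixed and random subspaces exchanged. This gives
\[
\Pr(\kappa_i\ge1)<0.712,\qquad \Pr(\kappa_i\ge j)\le\gbinom mjq^{-jm}\le\frac1{|\mathrm{GL}_j(2)|}.
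\]
For $1\le j\le m$, let $E_j$ be the event that $\kappa_i\ge j$ for at least $m-j+1$ indices $i$. We have $m/(m-1)\le3/2$ and $m/(m-j+1)\le j$. By Markov's inequality,
\[
\sum_{j=1}^m\Pr(E_j)\le0.712+\frac32\cdot\frac16+\sum_{j\ge3}\frac j{|\mathrm{GL}_j(2)|}<0.712+0.25+0.02<1.
\]

Fix an outcome in which no $E_j$ occurs, and list the indices by decreasing $\kappa_i$. The $t$-th index $i$ has $\kappa_i\le m-t$. Hence the members of $\F_i$ through $S_i$ span at least $t$ dimensions modulo $Z$. We can therefore choose members $A_i\ge S_i$ in this order so that their images in $V/Z$ are independent points. Their sum has dimension $km$, as required.

\subsection{The members through a $d$-subspace}

From now on $\ell\ge2$. Define
\[
z=e+(d-1)s,\qquad c=n-k-s=\ell s+z,\qquad \theta=\frac c2-\frac s8,\qquad \Delta=\gbinom{n-d-1}{\ell-1}.
\]
We will use the identity $e+ds=z+s=c-(\ell-1)s$. Since $c\ge4$, the Bonferroni inequality gives
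\begin{equation}\label{eq:D}
D\ge[s]\Delta-\binom{[s]}2\gbinom{n-d-2}{\ell-2}\ge\Bigl(1-\frac{q^{-c}}2\Bigr)[s]\Delta\ge\frac{31}{32}[s]\Delta.
\end{equation}
We identify the points of $V/S$ with the subspaces of dimension $\dim S+1$ that contain $S$.

\begin{lemma}\label{lem:types}
For each $i$ and each $S\in\gbinom Vd$, the family $\F_i$ contains one of the following configurations.
\begin{enumerate}
\item[\rm(I)] One fan with centre $S$ and at least $2D/5$ members, such that every point of $V/S$ lies in fewer than $q^{-\theta}\Delta$ of them.
\item[\rm(II)] $s+1$ fans of density at least $q^{-\theta}$, whose centres are independent points of $V/S$.
\item[\rm(III)] $s$ fans of density at least $\max\{q^{-\theta},1/10\}$, whose centres are independent points of $V/S$, and a member $A^*$ that meets the sum of these centres exactly in $S$.
\end{enumerate}
Each of these fans satisfies $\nu\le3q^{1-s-\theta}$.
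\end{lemma}

\begin{proof}
Call a point of $V/S$ \emph{heavy} if it lies in at least $q^{-\theta}\Delta$ members of $\F_i$. If there are $s+1$ independent heavy points, we have (II). If at least $2D/5$ members through $S$ contain no heavy point, we have (I).

Otherwise the heavy points lie in an $s$-subspace $W\le V/S$, and more than $3D/5>0.58[s]\Delta$ members contain a heavy point. Suppose that the heavy points lying in at least $\Delta/10$ members are all in a hyperplane of $W$. Then the number of members containing a heavy point is at most
\[
\bigl([s-1]+q^{s-1}/10\bigr)\Delta=\bigl(0.9[s-1]+0.1[s]\bigr)\Delta\le0.55[s]\Delta,
\]
a contradiction. So these points span $W$. Exactly $D$ of the $k$-subspaces through $S$ meet $W$ in $V/S$, while $\F_i$ has more than $D$ members through $S$. This gives $A^*$, and (III) holds.

In case (I), the bound on $\nu$ follows from \eqref{eq:D}. In the other cases, $\nu\le q^{\theta-c-s}\le q^{-s-\theta}$.
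\end{proof}

Fix one such configuration for every pair $(i,S)$, and call I, II or III the \emph{type} of the pair. All fans in these configurations have rank $\ell$ or $\ell-1$. Put $\tau_0=q^{9/8-\ell}$. Let $\gamma_{i,S}(\phi)$ be the maximum of $\tau_0$ and the values $\beta(\phi)$ over the fans of $(i,S)$.

\begin{lemma}\label{lem:large}
Let $h=m-u$, where $u$ is an integer with $0\le u\le s/18$. For $\gamma=\gamma_{i,S}$ we have
\[
\sum_{\phi:\ \gamma(\phi)>\tau_0}\gamma(\phi)^h=O\bigl(q^{e+ds+(8-z)/9}\bigr).
\]
\end{lemma}

\begin{proof}
Put $\tau_1=\tau_0$ for type I, and $\tau_1=q^{2-\ell}$ for the other types. Let $N(\tau)$ be the number of $\phi$ with $\gamma(\phi)>\tau$. We first show that
\begin{equation}\label{eq:N}
N(\tau)=O\bigl(q^{(c+1)/b}/\tau\bigr)\qquad\text{for }\tau=q^{b-\ell}\in[\tau_1,1].
\end{equation}
We have $\gbinom{n-d}{\ell}\le2q^{c+s}\Delta$, so by \eqref{eq:D} the fan of a type I pair has density at least $q^{-c-1}/6$. Lemma~\ref{lem:spectrum} with $a=b$ then gives \eqref{eq:N}. For the other types $2\le b\le\ell$, and the same lemma with $a=b-1$ gives $N(\tau)\le8mq^{\theta/(b-1)}/\tau$. Since $c/b\ge s$,
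\[
\frac cb-\frac\theta{b-1}=\frac1{b-1}\Bigl(\frac{c(b-2)}{2b}+\frac s8\Bigr)\ge\frac s8.
\]
As $mq^{-s/8}=O(1)$, this proves \eqref{eq:N}.

Next, for $9/8\le b\le\ell$,
\begin{align*}
\frac{c+1}b-(\ell-b)(h-1)-(e+ds)&=\frac1b-\Bigl(1-\frac1b\Bigr)\bigl(z+(\ell-b)s\bigr)+u(\ell-b)\\
&\le\frac{8-z}9-\frac{(\ell-b)s}{18}.
\end{align*}
Thus $\tau^hN(\tau)=O\bigl(q^{e+ds+(8-z)/9}\tau^{s/18}\bigr)$ on $[\tau_1,1]$. Since $h/s\le3/2$, we obtain
\[
\sum_{\gamma(\phi)>\tau_1}\gamma(\phi)^h=\tau_1^hN(\tau_1)+\int_{\tau_1}^1h\tau^{h-1}N(\tau)\,d\tau=O\bigl(q^{e+ds+(8-z)/9}\bigr).
\]

It remains to treat $\tau_0<\gamma(\phi)\le q^{2-\ell}$ for types II and III. Here every fan has rank $p=\ell-1$, and $\beta(\phi)>\tau_0$ implies $\beta(\phi)-q^{-p}\ge(1-2^{-1/8})\beta(\phi)$. By \eqref{eq:parseval}, the sum of $\beta(\phi)^2$ over such $\phi$ is $O(q^{n-k}\nu)=O(q^\theta)$ for each fan. The remaining contribution is therefore $O\bigl(mq^{\theta-(\ell-2)(h-2)}\bigr)$, and
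\[
\theta-(\ell-2)(h-2)-(e+ds)=-\frac z2-\frac s8-(\ell-2)\Bigl(\frac s2-1-u\Bigr).
\]
The last bracket is nonnegative, because $u\le s/18$ is an integer and $s\ge2$. Using $mq^{-s/8}=O(1)$ again completes the proof.
\end{proof}

\subsection{A random matching}

Fix $e_0\in\{0,e\}$ and $\xi>0$. Fix also index sets $I\subseteq Q\subseteq\{0,\dots,s\}$ with $0\in Q$ and $|I|=h=m-u$, where $u\le s/18$. These will be specified in Section~\ref{sec:finish}.

\medskip\noindent\emph{Step 1: random $d$-subspaces.}
Choose $d$-subspaces $S_0,\dots,S_s$ and points $y_1,\dots,y_{e_0}$ of $V$, uniformly and independently, and let $Z_0$ be the sum of all of them. By the type and the fans of $i$ we now mean those of $(i,S_i)$, and we write $\gamma_i=\gamma_{i,S_i}$. Let $M_i$ be the sum of the centres of the fans of $i$, together with $A^*$ in type III. Then $\dim M_i\le k+s$.

Let $\G$ be the event that, for every $i$, the sum of $M_i$, the $S_j$ with $j\ne i$, and $y_1,\dots,y_{e_0}$ is direct. The dimensions of these subspaces add up to at most $n-(\ell-1)s-e+e_0$. Adding the random subspaces to $M_i$ one at a time and using \eqref{eq:basic}, we get
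\begin{equation}\label{eq:G}
\Pr(\G\text{ fails})\le2mq^{-s-e+e_0}.
\end{equation}

\medskip\noindent\emph{Step 2: choosing the centres.}
On $\G$ we select a fan $(R_i,\A_i)$ for each $i$, by a fixed rule, so that the sum of all the $R_i$ and $y_j$ is direct. We treat the indices one at a time. If some index has type I or II, we leave one such index to the end. Otherwise we leave $0$ to the end.

An index of type I receives its only fan. The centres of an index of type II or III give $s+1$ or $s$ independent points of $V/Z_0$, respectively. We select one outside the span of the points selected earlier.

This can be impossible only at the last index, and only if all indices have type III. In that situation the $s$ earlier points span the same subspace of $V/Z_0$ as the centres of index $0$. By $\G$, the image of its member $A^*$ has dimension $\ell$ and meets this subspace trivially. We then give index $0$ the fan $(A^*,\{A^*\})$ of rank $0$.

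Write $p_i$ and $\beta_i$ for the rank and the function $\beta$ of the selected fan.

\medskip\noindent\emph{Step 3: random members.}
Choose $A_j\in\A_j$ for $j\in Q$, uniformly and independently. Let $U_j$ be the sum of $Z_0$, all the centres $R_i$, and the $A_i$ with $i\in Q$ and $i<j$. We say that there is a \emph{collision} at $j$ if $A_j\cap U_j\ne R_j$. If there is no collision, then the sum of the $A_j$ $(j\in Q)$, the $R_j$ $(j\notin Q)$ and $y_1,\dots,y_{e_0}$ is direct.

\medskip
Let $B_i$ be the set of nonzero $\phi$ such that $q^p\beta(\phi)>1+\xi$ for some fan of $i$. Like $\gamma_i$, this set depends only on $S_i$. Put
\[
B=\bigcup_{i=0}^sB_i,\qquad \Sigma=\sum_{\phi\in B\cap Z_0^\perp}\ \prod_{i\in I}\gamma_i(\phi).
\]

\begin{lemma}\label{lem:collision}
Fix an outcome of Step 1 in $\G$ for which $p_i>0$ for all $i\in I$. Put $\rho=e-e_0+m-|Q|$. Then the probability of a collision is at most
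\[
\frac m{q-1}\bigl(\xi+q^{-\rho}(1+\Sigma)\bigr).
\]
\end{lemma}

\begin{proof}
There is no collision at an index of rank $0$, so let $j\in Q$ have $p_j>0$. Every index outside $Q$ has rank at least $1$. Hence $U_j$ has codimension at least $\rho+\sum_{i\in Q,\,i\ge j}p_i$. Apply \eqref{eq:meet} with $Z=U_j$, treating $\phi=0$, $\phi\in B$ and the other functionals separately. Given the earlier members, the probability of a collision at $j$ is at most
\[
\frac1{q-1}\Biggl(\xi+q^{-\rho}\prod_{i\in Q,\,i>j}q^{-p_i}\Bigl(1+\sum_{\phi\in B\cap U_j^\perp}\beta_j(\phi)\Bigr)\Biggr).
\]
We have $U_j^\perp\le Z_0^\perp$, and a fixed $\phi$ lies in $U_j^\perp$ with probability at most $\prod_{i\in Q,\,i<j}\beta_i(\phi)$. For $i\in I$, both $\beta_i(\phi)$ and $q^{-p_i}$ are at most $\gamma_i(\phi)$. For the other $i$, both are at most $1$. Averaging over the earlier members and summing over $j$ gives the bound.
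\end{proof}

\begin{lemma}\label{lem:Sigma}
Put $w=\ell(1+u-s/2)+s/4+17/8-z/2$. Then
\[
\E\Sigma\le q^{e-e_0}\Bigl(3m^2\xi^{-2}q^w+O\bigl(q^{(8-z)/9}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
By the arithmetic-geometric mean inequality,
\[
\Sigma\le\tau_0^h\sum_{i=0}^s|B_i\cap Z_0^\perp|+\frac1h\sum_{i\in I}\ \sum_{\substack{0\ne\phi\in Z_0^\perp\\ \gamma_i(\phi)>\tau_0}}\gamma_i(\phi)^h.
\]
In each term indexed by $i$, condition on $S_i$. By \eqref{eq:basic}, a fixed nonzero $\phi$ then lies in $Z_0^\perp$ with probability at most $q^{-ds-e_0}$. So Lemma~\ref{lem:large} gives the stated bound for the second sum. For the first, \eqref{eq:parseval} and Lemma~\ref{lem:types} give
\[
|B_i|\le3m\xi^{-2}q^{c+2\ell+1-\theta},
\]
and
\[
c+2\ell+1-\theta+\Bigl(\frac98-\ell\Bigr)h-(e+ds)=\ell+2-\theta+\frac m8+u\Bigl(\ell-\frac98\Bigr)\le w.\qedhere
\]
\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

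We first treat $s\ge s_0$, where $s_0$ is a sufficiently large absolute constant. We then choose $C$ in terms of $s_0$.

\medskip\noindent\textbf{Case 1: $s\ge s_0$.}
Here $o(1)$ refers to $s\to\infty$, uniformly in the other parameters. Let $r=\lfloor s/50\rfloor$, and partition $\{1,\dots,s\}$ into sets $I,J,L$ with $|J|=|L|=r$. Take
\[
Q=\{0\}\cup I\cup J,\qquad e_0=e,\qquad \xi=q^{-\ell-r}.
\]
Then $u=2r+1\le s/18$ and $\rho=r$. Since $\ell\ge2$, for large $s$ we have
\[
w+2\ell+2r\le2\Bigl(3+u-\frac s2\Bigr)+\frac s4+\frac{17}8+2r\le-\frac s2.
\]
Lemma~\ref{lem:Sigma} therefore gives
\begin{equation}\label{eq:surv}
\frac{\E\Sigma}{q-1}\le o(1)+O\bigl(q^{-(1+z)/9}\bigr)=O(1).
\end{equation}
By \eqref{eq:G} and Lemma~\ref{lem:collision}, the probability that $\G$ fails or that there is a collision is $O(m2^{-r})$.

\begin{lemma}\label{lem:escape}
With probability at least $s^{-O(1)}$, the event $\G$ holds and no $\phi\in B$ vanishes on $Z_0+\sum_{i\in I\cup J}A_i$.
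\end{lemma}

\begin{proof}
On $\G$, call a hyperplane $\ker\phi$ with $\phi\in B$ a \emph{survivor} if it contains $Z_0+\sum_{i\in I}A_i$. Outside $\G$ we count no survivors. The set $B$ is closed under nonzero scalars, so the expected number of survivors is at most $\E\Sigma/(q-1)$. If $z\ge s$, this is $o(1)$ by \eqref{eq:surv}, and we are done.

We may thus assume that $d=1$ and $z=e<s$. Put $t=s+e+1\le2s$. Call a nonzero $\phi$ \emph{sticky} for a fan if $\beta(\phi)>1-1/(10t)$. Any $t$ or fewer sticky functionals vanish simultaneously on at least $9/10$ of the members of that fan. Call $j\in J$ \emph{good} if no functional that is sticky for a fan of $j$ vanishes on $Z_0$.

We claim that $j$ is good with probability at least $1/4$. Condition on $S_j$. The other $S_i$ and the $y_i$ are then $t-1$ independent uniform points.

Suppose that $j$ has type I. If there were $t$ independent sticky functionals, then \eqref{eq:basic} and $\ell t\ge c+\ell$ would give
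\[
0.36D\le q^{-c-\ell}\gbinom{n-1}\ell.
\]
On the other hand, $\Delta\ge(q^\ell-1)q^{-(n-1)}\gbinom{n-1}{\ell}$ and $[\ell]\ge3$, so for large $s$ we get from \eqref{eq:D} that
\[
D\ge\frac{31}{32}(1-q^{-s})[\ell]\,q^{-c-\ell}\gbinom{n-1}\ell>2.8\,q^{-c-\ell}\gbinom{n-1}\ell.
\]
This is a contradiction, so the sticky functionals span a space of dimension at most $t-1$. Expose the $t-1$ points in turn, and consider the part of this space that vanishes on the exposed points. While it has dimension $a\ge1$, the next point lowers its dimension with probability at least $1-q^{-a}$. It thus becomes zero with probability at least $\prod_{a\ge1}(1-2^{-a})>1/4$.

Suppose that $j$ has type II or III. If one of its fans has $a\le t$ independent sticky functionals, then $0.9\le q^{\theta-(\ell-1)a}$ by \eqref{eq:basic}. Hence
\[
a\le\frac{\theta+1}{\ell-1}\le\frac{7s}8+\frac e2+1<t.
\]
So the fans of $j$ have at most $mq^{7s/8+e/2+1}$ sticky functionals in total. Each vanishes on $Z_0$ with probability at most $q^{-s-e}$. Thus $j$ is good with probability $1-o(1)$, and the claim is proved.

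By the claim, with probability at least $1/7$ there are at least $r/8$ good indices. By \eqref{eq:surv} and Markov's inequality, there is an absolute constant $M$ such that the number of survivors exceeds $M$ with probability at most $1/14$. Hence, with probability at least $1/15$, the event $\G$ holds, there are at most $M$ survivors, and there are at least $r/8\ge M$ good indices.

This event is determined by Step 1 and the $A_i$ with $i\in I$. Condition on such an outcome, and assign distinct good indices to the survivors. If $j$ is assigned to $\ker\phi$, then $\phi$ is not sticky for $(R_j,\A_j)$, so $A_j\not\le\ker\phi$ with probability at least $1/(20s)$. These events are independent. The required probability is therefore at least $(20s)^{-M}/15$.
\end{proof}

For large $s$, the probability in Lemma~\ref{lem:escape} exceeds the bound $O(m2^{-r})$ above. Fix an outcome that has no collision and satisfies the conclusion of that lemma.

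We choose $A_j$ for $j\in L$ one at a time. Let $Z$ be the sum of $Z_0$, all the centres, and all the members chosen so far. Then $Z^\perp\cap B=\emptyset$ and $|Z^\perp|\ge q^{p_j}$. By \eqref{eq:meet}, the proportion of $A\in\A_j$ with $A\cap Z\ne R_j$ is at most
\[
\frac{q^{p_j}-1}{q^{p_j}}+\xi\le1-q^{-\ell}+q^{-\ell-r}<1.
\]
So some $A_j\in\A_j$ keeps the sum direct. After the last step, $A_0,\dots,A_s$ is the required matching.

\medskip\noindent\textbf{Case 2: $2\le s<s_0$.}
Take $C\ge s_0$. The hypothesis gives $q\ge C$ or $e\ge C$, so $q^{e+1}\ge C$. Let
\[
I=Q=\{0,\dots,s\},\qquad e_0=0,\qquad \xi=q^{(8-z)/9}.
\]
Then $u=0$ and $\rho=e$.

Suppose first that all indices have type III for some outcome in $\G$. Every selected fan then has density at least $1/10$. We extend the centres one at a time. When $R_j$ is extended, the current sum has codimension at least $p_j+e$. By \eqref{eq:basic}, the proportion of $k$-subspaces through $R_j$ that meet this sum in more than $R_j$ is at most $q^{-e}/(q-1)\le2/C$. For $C>20$ a suitable member of $\A_j$ always exists, and we obtain the matching.

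Otherwise no fan of rank $0$ is ever selected, so Lemma~\ref{lem:collision} applies to every outcome in $\G$. Since $\ell\ge2$ and $s\ge2$, we have $w\le21/8-z/2$. As $21/8-16/9<8/9$, this gives $\xi^{-2}q^w\le\xi$. Lemma~\ref{lem:Sigma} now yields $q^{-e}\E\Sigma=O(m^2\xi)$. Since $z\ge e$, the probability that $\G$ fails or that there is a collision is at most
\[
2mq^{-s-e}+\frac m{q-1}\bigl(q^{-e}+O(m^2\xi)\bigr)=O\bigl(m^3q^{-(e+1)/9}\bigr)=O\bigl(s_0^3C^{-1/9}\bigr).
\]
This is less than $1$ when $C$ is large enough. For an outcome in $\G$ with no collision, the sum $A_0+\dots+A_s$ is direct. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BDE} B. Bollob\'as, D. E. Daykin and P. Erd\H{o}s, Sets of independent edges of a hypergraph, \emph{Quart. J. Math. Oxford} 27 (1976), 25--32.

\bibitem{CLYZ} M. Cao, M. Lu, X. Yan and H. Zhang, Projective Ore-degree conditions for intersection theorems in vector spaces, arXiv:2607.25598.

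\bibitem{FSYZ} B. Feng, C. Shangguan, Y. Yang and C. Zhang, An Erd\H{o}s matching conjecture for vector spaces, arXiv:2606.24529.

\bibitem{FT} P. Frankl and N. Tokushige, A note on Huang--Zhao theorem on intersecting families with large minimum degree, \emph{Discrete Math.} 340 (2017), 1098--1103.

\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, arXiv:2608.21347.

\bibitem{HZ} H. Huang and Y. Zhao, Degree versions of the Erd\H{o}s--Ko--Rado theorem and Erd\H{o}s hypergraph matching conjecture, \emph{J. Combin. Theory Ser. A} 150 (2017), 233--247.

\bibitem{IK} E. Iarovikova and A. Kupavskii, Erd\H{o}s matching theorem for vector spaces, arXiv:2612.08385.

\bibitem{JXX} Z. Jia, Q. Xiang and J. Xiao, A $d$-degree Erd\H{o}s--Ko--Rado theorem for cross-intersecting families in finite vector spaces, arXiv:2611.35988.

\bibitem{KK} J. Kahn and J. Koml\'os, Singularity probabilities for random matrices over finite fields, \emph{Combin. Probab. Comput.} 10 (2001), 137--157.

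\bibitem{Maples} K. Maples, Singularity of random matrices over finite fields, arXiv:1012.2372.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\bibitem{SZ} Y. Shan and J. Zhou, $d$-degree Erd\H{o}s--Ko--Rado theorem for finite vector spaces, arXiv:2411.17985.

\end{thebibliography}

\end{document}
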